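\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\oP}{\overline{\Pi}}
\newcommand{\Pa}{\mathbb{P}^{\leftarrow a}_x}

\title{Exact conditions for conditioning subordinators\\ embedded in Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
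Kyprianou, Rivero and \c{S}eng\"ul conditioned a Markov process to pay its last visit to the origin before a fixed time, by imposing the constraint up to an exponential time of vanishing rate. They did so under two assumptions which they believed to be minimal. We give a necessary and sufficient condition instead. Neither assumption turns out to be necessary, and together they are not sufficient once unbounded stopping times are allowed. Our criterion also covers conditioning up to a large deterministic time, and we find the exact condition on the inverse local time under which the exponential limit always implies the deterministic one. For a subordinator conditioned to stay in a strip, we determine which random variables can replace the exponential one, and when a deterministic horizon can be used.
\end{abstract}

\section{Introduction}

We work on the space $\mathbb D$ of c\`adl\`ag paths with values in $\R\cup\{\Delta\}$ which remain at the cemetery point $\Delta$ from their lifetime $\zeta$ onwards. The co-ordinate process is $X$, and $(\F_t:t\geq0)$ is its natural filtration, made right-continuous and universally completed. Throughout, $a>0$ is fixed and $\e_q$ is an exponential time of rate $q$, independent of $X$.

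A familiar way to condition on a null event is to impose it only up to time $\e_q$ and then let $q\downarrow0$. L\'evy processes conditioned to stay positive were obtained like this in \cite{C,CD}. Kyprianou, Rivero and \c{S}eng\"ul \cite{KRS} recognised in that construction a subordinator confined to a strip, and developed the idea in two steps. First, for a subordinator with renewal function $U$, a stopping time $T$ and $A\in\F_T$, they showed that
\begin{equation}\label{strip}
\lim_{q\downarrow0}\P(A;T<\e_q\,|\,X_{\e_q}\leq a)=\E\left[\frac{U(a-X_T)}{U(a)};A,\,X_T\leq a\right]=:\P^\downarrow(A;T<\zeta).
\end{equation}
They then conditioned a general Markov process to avoid the origin between times $a$ and $\e_q$, which confines its inverse local time to a strip. Their Theorem~3.1 asserts that the conditioned laws converge, at all stopping times, under two assumptions on a normalised survival probability $h_q$. Assumption (A) is that $h_q$ converges pointwise, and (B) is that $h_q$ is dominated or monotone. Their Remark~3.7 expresses the belief that these assumptions are minimal. (We use the numbering of the arXiv version.)

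Most related work concerns particular classes of processes. For L\'evy processes, the convergence of $h_q$ is proved under integrability conditions on the characteristic exponent by Pant\'i \cite{P} and by Takeda and Yano \cite{TY}. That such limits can fail to exist is an old fact of recurrent potential theory; see Orey \cite{O}. When $\e_q$ is replaced by a deterministic time, one usually assumes regular variation and applies a Tauberian theorem, as in \cite[Appendix~B]{I}. Closest in spirit to our criterion is the work of Jacka and Roberts \cite{JR}. For a chain on a countable space conditioned to survive up to a large deterministic time, they characterise convergence through a one-dimensional marginal.

In this paper we settle exactly when these conditionings exist. Section~\ref{sub} deals with subordinators. We show that $\e_q$ can be replaced by $\xi/q$ in \eqref{strip}, with a non-degenerate limit, if and only if the distribution function of $\xi$ is regularly varying at zero with positive index. We also characterise the subordinators for which the horizon can be a deterministic level.

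Section~\ref{markov} contains our main result, Theorem~\ref{main}. It gives a single necessary and sufficient condition for a Markov process to be conditioned as in \cite{KRS}, with either an exponential or a deterministic horizon. For chains, linear diffusions and other processes which hit points, the condition amounts to (A) together with one scalar identity. Theorem~\ref{stop} identifies what more is needed for convergence at all stopping times. Two examples then show that the full conclusion of \cite[Theorem~3.1]{KRS} can hold when (A) and (B) both fail, and that it can fail, at an unbounded stopping time, when both hold.

Finally, Section~\ref{tauber} asks how much is decided by the embedded subordinator alone. We find the exact condition on its L\'evy measure under which the exponential limit implies the deterministic one for every Markov process having that inverse local time.

\section{Conditioning a subordinator with other horizons}\label{sub}

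In this section $X$ is a non-zero subordinator issued from the origin, with L\'evy measure $\nu$, tail $\overline\nu(t)=\nu(t,\infty)$ and renewal measure $U(\dd u)$. Let $\tau=\inf\{t:X_t>a\}$. The function
\[
p(t):=\P(X_t\leq a)=\P(\tau\geq t)
\]
decays exponentially, so $\tau$ has moments of all orders. Put $b=\sup\{t:p(t)>0\}$.

\subsection{Replacing the exponential variable}

Let $\xi>0$ be independent of $X$, with distribution function $G$. We suppose that $\P(X_{\xi/q}\leq a)>0$ for all $q>0$, and write $\Q_q=\P(\,\cdot\,|\,X_{\xi/q}\leq a)$.

\begin{theorem}\label{clock}
The following are equivalent.
\begin{itemize}
\item[(i)] As $q\downarrow0$, $\Q_q(t<\xi/q)$ converges for every $t>0$, and the limit lies in $(0,1)$ for some $t<b$.
\item[(ii)] $G$ is regularly varying at $0$ with an index $\alpha\in(0,\infty)$.
\end{itemize}
In that case, uniformly over stopping times $T$ and $A\in\F_T$,
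\begin{equation}\label{alpha}
\lim_{q\downarrow0}\Q_q(A;T<\xi/q)=\frac{\E[(\tau^\alpha-T^\alpha)^+;A]}{\E[\tau^\alpha]}.
\end{equation}
The limit is $\P^\downarrow$ if and only if $\alpha=1$.
\end{theorem}

\begin{proof}
The events $\{X_{\xi/q}\leq a\}$ and $\{\xi/q\leq\tau\}$ agree almost surely, so
\begin{equation}\label{Gformula}
\Q_q(A;T<\xi/q)=\frac{\E[(G(q\tau)-G(qT))^+;A]}{\E[G(q\tau)]}.
\end{equation}
Under (ii), $G(qt)/G(q)\to t^\alpha$ uniformly for bounded $t$. Potter's bounds \cite[Theorem~1.5.6]{BGT} and $G\leq1$ give $G(qt)/G(q)\leq C(1+t)^{\alpha+1}$ for all $t$ and all small $q$. Dominated convergence now yields \eqref{alpha}, uniformly, and (i) follows. The lifetime of the limit has density proportional to $t^{\alpha-1}p(t)$, so distinct indices give distinct limits. For $\alpha=1$, the strong Markov property reduces \eqref{alpha} to \eqref{strip}.

Conversely, assume (i) and put $H_q(t)=\Q_q(\xi/q\leq t)$. Let $\lambda$ be the measure on $(0,b)$ with $\lambda[u,t]=1/p(t+)-1/p(u)$. For $t<b$,
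\[
\frac{G(qt)}{\E[G(q\tau)]}=\int_{(0,t]}\frac{H_q(\dd u)}{p(u)}=\frac{H_q(t)}{p(t+)}-\int_{(0,t]}H_q\,\dd\lambda .
\]
This converges as $q\downarrow0$, and it is at least $H_q(t)$. The limit is therefore positive on an interval $[t_0,b)$, on which $G(qt)/G(qt_0)$ has a finite positive limit. By the characterisation theorem \cite[Theorem~1.4.1]{BGT}, $G$ is regularly varying with some index $\alpha\geq0$. If $\alpha=0$, then \eqref{Gformula} and the same domination give $\Q_q(t<\xi/q)\to0$ for all $t>0$, contrary to (i).
\end{proof}

\subsection{A deterministic level}

Theorem~\ref{clock} excludes constant $\xi$. A deterministic horizon can nonetheless be used if it is measured in space, by conditioning on $\{X_\tau>t\}$. When $X$ is an inverse local time, this says that the underlying process avoids the origin between times $a$ and $t$.

For $\gamma\in[0,\infty)$, let $\LL(\gamma)$ be the class of positive non-increasing functions $f$ such that $f(t-u)/f(t)\to e^{\gamma u}$ as $t\to\infty$, for every $u$. By monotonicity, the convergence is locally uniform in $u$. The next lemma is a relative of the classical results on residual lifetimes in \cite{BH}.

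\begin{lemma}\label{ratio}
Let $f$ be positive and non-increasing, and let $V$ be a finite atomless measure on $[0,a]$ with support $[a_0,a]$, where $a_0<a$. Suppose that, as $t\to\infty$, the probability measures proportional to $f(t-u)V(\dd u)$ converge weakly to a limit other than $\delta_a$. Then $f\in\LL(\gamma)$ for some $\gamma$.
\end{lemma}

\begin{proof}
The density $\varphi_t(u)=f(t-u)/\int f(t-w)V(\dd w)$ is non-decreasing in $u$, so $\varphi_t(u)\leq1/V[u,a]$. By Helly's theorem, every sequence of times tending to infinity has a subsequence along which $\varphi_t$ converges pointwise on $[0,a)$ to some $\varphi$. The weak limit then equals $\varphi\,\dd V$ on $[0,a)$. Any two such functions $\varphi$ are monotone and agree on a dense subset of $(a_0,a)$. Fixing one of them, we deduce that $\varphi_t(u)\to\varphi(u)$ at each of its continuity points in $(a_0,a)$.

Since the limit is not $\delta_a$, $\varphi$ is positive on some $(a_1,a)\subset(a_0,a)$. Given $0<w<a-a_1$, choose continuity points $u$ and $u+w$ in $(a_1,a)$. Then $f(t-w)/f(t)\to\varphi(u+w)/\varphi(u)\in[1,\infty)$. Hence this ratio has a finite limit for every $w>0$. The limit is multiplicative and monotone in $w$, so it is $e^{\gamma w}$.
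\end{proof}

\begin{theorem}\label{level}
Suppose that $X$ is not compound Poisson and that $\overline\nu(t)>0$ for all $t$. Under $\P(\,\cdot\,|\,X_\tau>t)$, as $t\to\infty$, the following are equivalent.
\begin{itemize}
\item[(i)] The law of $X_{\tau-}$ converges weakly to a limit other than $\delta_a$.
\item[(ii)] $\overline\nu\in\LL(\gamma)$ for some $\gamma$.
\item[(iii)] The law of $X$ killed at $\tau$ converges in total variation.
\end{itemize}
With $U_\gamma(z)=\int_{[0,z]}e^{\gamma u}U(\dd u)$, the limit in (iii) is given by
\[
\P^{\downarrow,\gamma}(A;T<\zeta)=\E\left[e^{\gamma X_T}\frac{U_\gamma(a-X_T)}{U_\gamma(a)};A,\,X_T\leq a\right],\qquad A\in\F_T.
\]
It equals $\P^\downarrow$ if and only if $\gamma=0$.
\end{theorem}

\begin{proof}
Let $\mathbb M$ be the law of $X$ killed at $s$ under the finite measure $\1_{\{X_{s-}\leq a\}}\dd\P\,\dd s$. Under $\mathbb M$, the terminal value $X_{\zeta-}$ is distributed according to $U$ on $[0,a]$, which is atomless and has full support. For $t>a$, the compensation formula shows that the law in (iii) has a density with respect to $\mathbb M$ proportional to $\overline\nu(t-X_{\zeta-})$.

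Thus (i) implies (ii) by Lemma~\ref{ratio}. Under (ii), the density converges uniformly to $e^{\gamma X_{\zeta-}}/U_\gamma(a)$. This gives (iii), and the formula follows from the strong Markov property at $T$. Under (iii), the limit is absolutely continuous with respect to $\mathbb M$, which gives (i).
\end{proof}

\section{Last passage before time \texorpdfstring{$a$}{a}: the exact criterion}\label{markov}

Now let $(X,\P_y)$ be a conservative strong Markov process with a Borel transition function on a Borel set $E\subset\R$. The arguments are the same on a Polish space. We suppose that $0\in E$ is regular for itself and is not absorbing. With $T_0=\inf\{t>0:X_t=0\}$, set
\[
K_tf(y)=\E_y[f(X_t);t<T_0],\qquad R=\int_0^\infty e^{-t}K_t\,\dd t .
\]
We use the excursion theory of \cite[Chapter~IV]{B}. Let $L$ be the local time at $0$, let $n$ be the measure of the excursions $\epsilon$, and define $\beta\geq0$ by $\beta L_t=\int_0^t\1_{\{X_s=0\}}\dd s$. Put
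\[
\oP(t)=n(\zeta>t),\qquad \Phi(q)=q\beta+n(1-e^{-q\zeta}),\qquad m=\beta+n(\zeta),
\]
so that $q/\Phi(q)\to1/m$ as $q\downarrow0$. The origin is transient if $\oP(\infty)>0$, positive recurrent if $m<\infty$, and null recurrent otherwise. The entrance laws $n_v=n(\epsilon_v\in\cdot\,,v<\zeta)$ satisfy $n_vK_t=n_{v+t}$. Our criterion involves the finite measure
\[
\mu=\int_0^\infty e^{-v}n_v\,\dd v .
\]

Fix a starting point $x$ with $\P_x(T_0<a)>0$. Let $g_t=\sup\{s\leq t:X_s=0\}$, with $\sup\emptyset=\infty$, and let
\[
V(\dd u)=\E_x[\dd L_u],\qquad N_\gamma=\int_{[0,a)}e^{\gamma u}V(\dd u),\quad\gamma\in\R.
\]
The measure $V$ is the convolution of the law of $T_0$ with the renewal measure of the inverse local time. It is therefore atomless, with support $[a_0,\infty)$ for some $a_0<a$. The compensation formula gives, as in \cite[Lemma~3.5]{KRS},
\begin{equation}\label{lastexit}
\P_x(g_s\in\dd u,X_s\in\dd y)=V(\dd u)\,n_{s-u}(\dd y)\quad(u<a\leq s),\qquad
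\P_x(g_{\e_q}<a)=\Phi(q)N_{-q}.
\end{equation}

We treat two \emph{clocks} $\sigma$ together. The exponential clock is $\sigma=\e_q$ with $q\downarrow0$. The deterministic clock is $\sigma=t$ with $t\to\infty$, and for it we assume that $\oP$ never vanishes. Write $\Q_\sigma=\P_x(\,\cdot\,|\,g_\sigma<a)$, and let $h_\sigma$ stand for
\[
h_q(y)=\frac{\P_y(T_0>\e_q)}{\Phi(q)}\qquad\text{or}\qquad h_t(y)=\frac{\P_y(T_0>t)}{\oP(t)}.
\]
The letters $q$ and $t$ always indicate which clock is meant. By the Markov property under $n$, we have $n_v(h_\sigma)\leq1$ for all $v>0$, and for $q<1$,
\begin{equation}\label{mass}
\mu(h_q)=\frac{1-q\Phi(1)/\Phi(q)}{1-q},\qquad \mu(h_t)=\int_0^\infty e^{-v}\,\frac{\oP(t+v)}{\oP(t)}\,\dd v .
\end{equation}
Hence $\mu(h_\sigma)$ tends to a positive constant $M$. For the exponential clock $M=1-\Phi(1)/m$, and for the deterministic clock $M=1/(1+\gamma)$, provided that $\oP\in\LL(\gamma)$.

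The assumptions of \cite{KRS} are the following.
\begin{itemize}
\item[(A)] $\lim_{q\downarrow0}h_q(y)$ exists for every $y$.
\item[(B)] Either $h_q\leq H$ for all $q$, where $\sup_v n_v(H)<\infty$, or $q\mapsto h_q(y)$ is monotone for every $y$.
\end{itemize}
We replace them with one condition.
\begin{itemize}
\item[(C)] $\mu(\1_Bh_\sigma)$ converges for every Borel set $B$, and the limit is positive for $B=E$.
\end{itemize}

\begin{theorem}\label{main}
For either clock, $\Q_\sigma(A;s<\sigma)$ converges for all $s\geq a$ and $A\in\F_s$ if and only if (C) holds. In particular, convergence does not depend on $x$ or $a$.

Suppose that (C) holds. For the deterministic clock, $\oP\in\LL(\gamma)$ for some $\gamma$; for the exponential clock, put $\gamma=0$. Then $h_\sigma$ converges weakly in $L^1(\mu)$ to a function $h$, which can be chosen of the form $Rf$ with $f\geq0$ Borel, in such a way that
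\begin{equation}\label{limit}
\lim\Q_\sigma(A;s<\sigma)=\frac{e^{\gamma s}}{N_\gamma}\,\E_x[h(X_s);A,\,g_s<a],\qquad s\geq a,\ A\in\F_s.
\end{equation}
The convergence is uniform in $A\in\F_s$, for every $s$, if and only if $h_\sigma\to h$ in $L^1(\mu)$.
\end{theorem}

In most models, (C) reduces to the evaluation of a single integral. Call a point $y$ \emph{visited} if $n(\epsilon_v=y\text{ for some }0<v<\zeta)>0$.

\begin{corollary}\label{scalar}
Let $\underline h=\liminf h_\sigma$. For the deterministic clock, assume that $\oP\in\LL(\gamma)$, as is necessary for (C).
\begin{itemize}
\item[(a)] Always $\mu(\underline h)\leq M$. If $\mu(\underline h)=M$, then (C) holds and \eqref{limit} is uniform in $A$. For the exponential clock, this is the case under (A) and (B).
\item[(b)] If $h_\sigma$ converges $\mu$-a.e., then (C) holds if and only if $\mu(\underline h)=M$.
\item[(c)] Under (C), $h_\sigma(y)$ converges at every visited point. So, if $\mu$-almost every point is visited, (C) holds if and only if $h_\sigma$ converges $\mu$-a.e.\ to a function with integral $M$.
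\end{itemize}
\end{corollary}

The conclusion stated in \cite[Theorem~3.1]{KRS} concerns all stopping times:
\begin{itemize}
\item[(S)] There is a law $\Pa$ on $\mathbb D$ such that $\Q_\sigma(A;T<\sigma)\to\Pa(A;T<\zeta)$ for every stopping time $T$ and every $A\in\F_T$.
\end{itemize}
To characterise it, assume (C) and define, for $s\geq a$,
\[
Z^\sigma_s=\1_{\{g_s<a\}}\frac{\P_{X_s}(T_0>\sigma-s>0)}{\P_x(g_\sigma<a)},\qquad
Z_s=\1_{\{g_s<a\}}\frac{e^{\gamma s}h(X_s)}{N_\gamma}.
\]
Let $\tau_{\sigma,K}=\inf\{s\geq a:Z^\sigma_s>KZ_s\}$. The extra requirement is a form of Le Cam's contiguity:
\begin{itemize}
\item[(D)] $\lim_{K\to\infty}\limsup\Q_\sigma(\tau_{\sigma,K}<\sigma)=0$.
\end{itemize}
For the exponential clock, (D) holds in particular when $\sup_{q\leq1}h_q$ is at most a constant multiple of $h$.

\begin{theorem}\label{stop}
Property (S) always holds if the origin is transient, or if it is positive recurrent and the clock is exponential. In all other cases, (S) holds if and only if (C) and (D) hold. In these other cases, (C) alone implies that \eqref{limit} defines a law $\Pa$ with infinite lifetime, and that the convergence in (S) holds for each $T$ which is finite $\Pa$-almost surely.
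\end{theorem}

The rest of the section contains the proofs, followed by two examples. We shall use the Vitali--Hahn--Saks theorem \cite[Section~III.7]{DS}. It says that if a sequence of finite measures, all absolutely continuous with respect to a given finite measure, converges on every set, then the limit is an absolutely continuous measure and the densities are uniformly integrable.

The conditioned laws involve $h_\sigma$ at a fixed time, where the law of $X$ may be singular with respect to $\mu$. The following lemma overcomes this. Note that it applies to every $\rho\leq n_v$, because $n_vR\leq e^v\mu$.

\begin{lemma}\label{transfer}
Assume (C). There are $\gamma$ and $h=Rf$, with the properties listed before \eqref{limit}, such that $\rho(h_\sigma)\to\rho(h)$ for every finite measure $\rho$ satisfying $\rho R\leq c\mu$ for some $c$. If $h_\sigma$ converges in $L^1(\mu)$, this convergence is uniform in $\rho$ for each fixed $c$.
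\end{lemma}

\begin{proof}
By the Vitali--Hahn--Saks theorem, the limit in (C) is $\mu(\1_Bh^0)$ for a Borel function $h^0\geq0$. Since $\mu(h_\sigma)\leq1$, uniform approximation by simple functions shows that $h_\sigma\to h^0$ weakly in $L^1(\mu)$. Testing against the bounded density $\dd(\rho R)/\dd\mu$ gives
\begin{equation}\label{smooth}
\rho(Rh_\sigma)\to\rho(Rh^0)\leq c,
\end{equation}
with an error of at most $c\,\mu(|h_\sigma-h^0|)$.

For the exponential clock, the resolvent equation reads
\[
h_q=\frac{q}{\Phi(q)}R1+(1-q)Rh_q .
\]
So $\rho(h_q)\to\rho(h)$ with $h=R(h^0+1/m)$.

For the deterministic clock, let $J(t)=\int_t^\infty e^{-u}\oP(u)\dd u$. By \eqref{mass} and (C), the ratio $J(t)/(e^{-t}\oP(t))$ converges to a number in $(0,1]$, which we write as $1/(1+\gamma)$. Thus $(\log J)'\to-(1+\gamma)$, and $J(t+u)/J(t)\to e^{-(1+\gamma)u}$. It follows that $\oP\in\LL(\gamma)$.

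Next put
\[
W(t)=\int_t^\infty e^{-u}\rho(K_u1)\dd u=e^{-t}\,\oP(t)\,\rho(Rh_t).
\]
The integrand is non-increasing, so for $0<\eta<t$,
\[
W(t)-W(t+\eta)\leq\eta\, e^{-t}\,\oP(t)\,\rho(h_t)\leq W(t-\eta)-W(t).
\]
Divide by $\eta e^{-t}\oP(t)$ and use \eqref{smooth}. The two bounds converge to
\[
\frac{1-e^{-(1+\gamma)\eta}}{\eta}\rho(Rh^0)\qquad\text{and}\qquad\frac{e^{(1+\gamma)\eta}-1}{\eta}\rho(Rh^0).
\]
Letting $\eta\downarrow0$ gives $\rho(h_t)\to\rho(h)$ with $h=(1+\gamma)Rh^0$.

Both arguments are uniform in $\rho$ when \eqref{smooth} is. Finally, take $\rho=\1_Bn_v$ and integrate against $e^{-v}\dd v$, using $n_v(h_\sigma)\leq1$. This shows that $h=h^0$ $\mu$-a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $s\geq a$ and $A\in\F_s$, let $\rho_A=\P_x(A,\,g_s<a,\,X_s\in\cdot\,)$. By \eqref{lastexit},
\[
\rho_A\leq\mu_s:=\int_{[0,a)}n_{s-u}\,V(\dd u),\qquad \mu_sR\leq e^sN_0\,\mu,\qquad\mu_s(h_\sigma)\leq N_0 .
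\]
The Markov property at time $s$ gives
\begin{equation}\label{Qformula}
\Q_q(A;s<\e_q)=\frac{e^{-qs}}{N_{-q}}\,\rho_A(h_q),\qquad
\Q_{t+s}(A)=\frac{\oP(t)}{\int_{[0,a)}\oP(t+s-u)V(\dd u)}\,\rho_A(h_t).
\end{equation}
The first prefactor tends to $1/N_0$. The second tends to $e^{\gamma s}/N_\gamma$ when $\oP\in\LL(\gamma)$. So Lemma~\ref{transfer} shows that (C) implies \eqref{limit}, uniformly in $A$ if $h_\sigma$ converges in $L^1(\mu)$.

Conversely, suppose that the conditioned laws converge. For the deterministic clock, the law of $g_a$ under $\Q_t$ is proportional to $\oP(t-u)V(\dd u)$ on $[0,a)$, and it converges on every Borel set. By the Vitali--Hahn--Saks theorem, the limit is a probability measure on $[0,a)$. Lemma~\ref{ratio} then gives $\oP\in\LL(\gamma)$ for some $\gamma$.

For either clock, \eqref{Qformula} with $A=\{X_s\in B\}$ now shows that $\mu_s(\1_Bh_\sigma)$ converges for all $B$. Hence $\mu_s(\varphi h_\sigma)$ converges for all bounded Borel $\varphi$. By dominated convergence, so does $\mu'(\varphi h_\sigma)$, where
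\[
\mu'=\int_a^\infty e^{-s}\mu_s\,\dd s=\int_0^\infty w(v)e^{-v}n_v\,\dd v,\qquad
w(v)=\int_{[0,a)}\1_{\{u\geq a-v\}}e^{-u}V(\dd u).
\]
The function $w$ is non-decreasing. It is positive on $(0,\infty)$ because the support of $V$ contains $[a_0,a]$. For $\eta>0$, the measure $\mu^\eta=\int_\eta^\infty e^{-v}n_v\dd v$ thus has a bounded density with respect to $\mu'$, and so $\mu^\eta(\1_Bh_\sigma)$ converges. Moreover,
\[
0\leq\mu(\1_Bh_\sigma)-\mu^\eta(\1_Bh_\sigma)\leq\int_0^\eta n_v(h_\sigma)\dd v\leq\eta .
\]
Therefore $\mu(\1_Bh_\sigma)$ converges. For $B=E$ the limit is $M>0$, and (C) is proved.

If the convergence of the conditioned laws is uniform in $A$, then $h_\sigma$ is Cauchy in every $L^1(\mu_s)$. The same steps show that it is Cauchy in $L^1(\mu')$, in $L^1(\mu^\eta)$, and hence in $L^1(\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{scalar}]
(a) We combine the lemmas of Fatou and Scheff\'e, in the manner of Bertoin and Doney \cite{BD}. Fatou's lemma gives $\mu(\underline h)\leq M$. In the case of equality,
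\[
\mu(|h_\sigma-\underline h|)=2\mu((\underline h-h_\sigma)^+)+\mu(h_\sigma)-\mu(\underline h)\to0
\]
by dominated convergence. Under (A) and (B), the functions $h_q$, $q\leq1$, are dominated by $H$ or by $h_1\vee\underline h$, where $h_1$ is $h_q$ at $q=1$. Both bounds are $\mu$-integrable, so $\mu(\underline h)=\lim\mu(h_q)=M$.

(b) Under (C), $h_\sigma$ is uniformly integrable along sequences. If it converges almost everywhere, its limit therefore has integral $M$. The converse is (a).

(c) If $y$ is visited, there is $\eta>0$ such that $S=\inf\{v\geq\eta:\epsilon_v=y\}$ satisfies $n(S<\zeta)>0$. The strong Markov property under $n$ gives $\mu\geq n(e^{-S};S<\zeta)\,\delta_yR$. So Lemma~\ref{transfer} applies to $\rho=\delta_y$. The last assertion follows from (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stop}]
In the transient case, the events $\{g_t<a\}$, $t\geq a$, decrease to $\{g_\infty<a\}$, which has probability $\oP(\infty)N_0>0$. So (S) holds for both clocks with $\Pa=\P_x(\,\cdot\,|\,g_\infty<a)$. In the positive recurrent case,
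\[
q^{-1}\P_x(A;T<\e_q,\,g_{\e_q}<a)\uparrow\int_0^\infty\P_x(A;T<t,\,g_t<a)\dd t,\qquad q^{-1}\P_x(g_{\e_q}<a)\to mN_0 .
\]
So (S) holds for the exponential clock, with $\Pa$ the law of $X$ killed at $t$ under the probability measure $(mN_0)^{-1}\1_{\{g_t<a\}}\dd\P_x\,\dd t$.

In the remaining cases, $\Q_\sigma(\sigma\leq s)\to0$ for every $s$. For the exponential clock, this is because the probability is at most $qs/(\Phi(q)N_{-q})$ and $m=\infty$. Since (S) implies (C) by Theorem~\ref{main}, we may assume (C). The limits \eqref{limit} are then consistent probability measures. They extend to a law $\Pa$ with infinite lifetime, which is the only candidate for (S).

For any stopping time $T$, any $A\in\F_T$ and $s\geq a$, we have
\[
\Q_\sigma(A;T\leq s,\,T<\sigma)\to\Pa(A;T\leq s).
\]
Hence the convergence in (S) holds for $T$ as soon as
\begin{equation}\label{tight}
\lim_{s\to\infty}\limsup\Q_\sigma(s<T<\sigma)=0 .
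\end{equation}
The upper limit in \eqref{tight} is at most $\Pa(T>s)$. This proves the last assertion of the theorem.

By the strong Markov property, $Z^\sigma$ is the optional projection of a bounded right-continuous process, so it is almost surely right-continuous. The martingale $Z$ is also right-continuous, because $h=Rf$ is $1$-excessive for the killed process. For stopping times $T\geq a$ and $A\in\F_T$, the strong Markov property and optional stopping at $T\wedge s$ give
\begin{equation}\label{densities}
\Q_\sigma(A;T<\sigma)=\E_x[Z^\sigma_T;A,\,T<\infty],\qquad \Pa(A;T<\infty)=\E_x[Z_T;A,\,T<\infty].
\end{equation}
Now $Z^\sigma\leq KZ$ before $\tau_{\sigma,K}$. Thus, for any $T$ and $s\geq a$,
\[
\Q_\sigma(s<T<\sigma)\leq\Q_\sigma(\tau_{\sigma,K}<\sigma)+K\,\Pa(s<T<\infty).
\]
The last probability vanishes as $s\to\infty$, so (D) implies \eqref{tight} for every $T$.

Suppose finally that (D) fails. Since $\Q_\sigma(\tau_{\sigma,K}<\sigma)$ is non-increasing in $K$, there is $\delta>0$ such that its upper limit exceeds $\delta$ for every $K$. Choose $K_j$ with $\sum_j1/K_j<\delta$. Then choose values $\sigma_j$ of the clock, with $q_j\to0$ or $t_j\to\infty$, such that $\tau_j=\tau_{\sigma_j,K_j}$ satisfies $\Q_{\sigma_j}(\tau_j<\sigma_j)>\delta$. By right-continuity, $Z^{\sigma_j}\geq K_jZ$ at time $\tau_j$, so \eqref{densities} gives $\Pa(\tau_j<\infty)\leq1/K_j$. The stopping time $T=\inf_j\tau_j$ therefore satisfies
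\[
\Pa(T<\infty)<\delta<\Q_{\sigma_j}(T<\sigma_j)\qquad\text{for all }j,
\]
and (S) fails.
\end{proof}

\begin{remark}
When $\Pa$ has infinite lifetime, applying the compensation formula to \eqref{limit} extends the path decomposition of \cite[Theorem~3.2]{KRS}. The last zero has law $e^{\gamma u}V(\dd u)/N_\gamma$ on $[0,a)$. The path after it is independent of the path before it, and up to time $v$ it has law $e^{\gamma v}h(\epsilon_v)\1_{\{v<\zeta\}}\dd n$.
\end{remark}

\subsection{Two examples}

Both examples are null recurrent and use the exponential clock. We take $x=0$, and $L$ is the time spent at $0$.

\begin{example}[(S) holds, while (A) and (B) fail]\label{ex1}
List the intervals $[i/l,(i+1)/l)$, $0\leq i<l$, $l=1,2,\dots$, as $J_1,J_2,\dots$, and put $f_p=1+|J_p|^{-1/2}\1_{J_p}$ on $[0,1)$. Choose integers $1=j_1<j_2<\cdots$ and set $k_{j_p}=f_p$. Define $k_j$ for the other $j$ by interpolating linearly in $\log j$. If the $j_p$ are sparse enough, then
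\begin{equation}\label{slow}
|\log k_{j+1}(u)-\log k_j(u)|\leq\varepsilon_j\log(1+1/j),\qquad u\in[0,1),
\end{equation}
where $\varepsilon_j\leq1/4$ and $\varepsilon_j\to0$. By construction, $k_j\geq1$ and $\int_{\{k_j>1\}}k_j\,\dd u\to0$. For every $u$, the lower limit of $k_j(u)$ is $1$ and the upper limit is $\infty$. By \eqref{slow}, $F_j(u)=j^{-1/2}k_j(u)$ decreases to $0$ in $j$.

Let $X$ be the following pure jump process on $\{0\}\cup[1,\infty)$. From $0$, it jumps to $1+\dd u$ at rate $F_1(u)\dd u$. It leaves $j+u$ at rate one, going to $j+1+u$ with probability $F_{j+1}(u)/F_j(u)$ and to $0$ otherwise. Then
\[
n_v(j+\dd u)=\frac{e^{-v}v^{j-1}}{(j-1)!}F_j(u)\dd u,\qquad
F_j(u)\,\P_{j+u}(T_0>\e_q)=\sum_{i\geq0}\frac{qF_{j+i}(u)}{(1+q)^{i+1}}.
\]
Write $\kappa_q=k_{\lceil1/q\rceil}$. By \eqref{slow} and dominated convergence, the sum is asymptotic to $\sqrt{\pi q}\,\kappa_q(u)$, uniformly in $u$ for each fixed $j$. Hence $\Phi(q)\sim\sqrt{\pi q}$ and
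\[
h_q(j+u)\sim\kappa_q(u)/F_j(u).
\]
At every non-zero state, $h_q$ therefore oscillates unboundedly, so (A) and (B) both fail. However, $\underline h(j+u)=1/F_j(u)$, which gives $\mu(\underline h)=1=M$. By Corollary~\ref{scalar}, (C) holds. Since $R\underline h=\underline h$, we may take $h=\underline h$.

As $F_j$ decreases in $j$, for small $q$ we have
\[
F_j(u)h_q(j+u)\leq F_1(u)h_q(1+u)\leq2\kappa_q(u)\qquad\text{for all }j,u.
\]
So, for small $q$, the time $\tau_{\e_q,3}$ can only be finite if the fractional part $u$ of $X_a$ satisfies $\kappa_q(u)>1$. By \eqref{Qformula},
\[
\Q_q(\tau_{\e_q,3}<\e_q)\leq\frac{2N_0}{N_{-q}}\int_{\{\kappa_q>1\}}\kappa_q\,\dd u\to0 .
\]
Thus (D) holds, and hence so does (S).

If we use $f_p=1+p^{-1}2^p\1_{[2^{-p},2^{1-p})}$ instead, the same computation gives both (A) and (S). Here (B) still fails, because $\sup_pf_p$ is not integrable and $h_q$ is not monotone in $q$.
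\end{example}

\begin{example}[(A) and (B) hold, while (S) fails]\label{ex2}
Let $X$ live on $(-\infty,0]\cup[1,\infty)$. It waits at $0$ for a unit exponential time and then jumps to $1$. Away from $0$ it increases at unit speed, and from $y\geq1$ it jumps to $-y$ at rate $1/(2y)$.

Let $Y$ satisfy $\P(Y>z)=z^{-1/2}$ for $z\geq1$. Starting from $y\geq1$, the jump occurs at position $yY$, and $T_0=y(2Y-1)$. Starting from $-y<0$, we have $T_0=y$. The quantity $\E[1-e^{-\lambda Y}]$ is at most $\sqrt{\pi\lambda}$, and is asymptotic to it as $\lambda\downarrow0$. Hence $\Phi(q)\sim\sqrt{2\pi q}$. Also $h_q(y)\to\sqrt y$ for $y\geq1$, and $h_q(y)\to0$ for $y<0$. This is (A).

Since $\Phi(q)\geq c\sqrt q$ for all $q>0$, we have $h_q(y)\leq H(y):=C\sqrt{|y|}$. Furthermore, $|\epsilon_v|\leq1+v$ and $\oP(v)\leq\sqrt{2/(1+v)}$. So $\sup_vn_v(H)<\infty$, which is (B).

Let $T=\inf\{s\geq a:X_s<0\}$. On $\{T\leq s\}$ we have $-1-s\leq X_T<0$, so the strong Markov property gives
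\[
\Q_q(T\leq s;T<\e_q)\leq\frac{(1+s)q}{\Phi(q)N_{-q}}\to0 .
\]
Any law as in (S) must therefore give zero mass to $\{T<\zeta\}$. On the other hand,
\[
\Q_q(X_{\e_q}<0)=\frac{\E[e^{-q(Y-1)}-e^{-q(2Y-1)}]}{\Phi(q)}\to1-\frac1{\sqrt2},
\]
and $\Q_q(\e_q\leq a)\to0$. So $\liminf\Q_q(T<\e_q)\geq1-1/\sqrt2$, and (S) fails. Thus \cite[Theorem~3.1]{KRS} needs a restriction on $T$, such as the one in Theorem~\ref{stop}.
\end{example}

\section{From exponential to deterministic times}\label{tauber}

We now fix the embedded subordinator and let the Markov process vary. Let $\beta\geq0$, and let $\Pi$ be a measure on $(0,\infty]$ with $\int(1\wedge u)\Pi(\dd u)<\infty$. We suppose that $\oP(t)=\Pi(t,\infty]$ never vanishes, and that $\beta>0$ if $\Pi$ is finite. Let $\mathcal M$ be the class of processes of Section~\ref{markov} having this $\beta$ and this $\oP$. We say that a process \emph{admits} a clock if (C) holds for that clock. With
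\[
I(t)=\beta+\int_0^t\oP(u)\dd u,
\]
the decisive condition is the following.
\begin{itemize}
\item[(T)] $\oP(t')/\oP(t)\to1$ whenever $t,t'\to\infty$ in such a way that $I(t')/I(t)\to1$.
\end{itemize}
For instance, if $\oP$ is regularly varying with index $-\alpha$, Karamata's theorem shows that (T) holds if and only if $\alpha<1$.

\begin{theorem}\label{class}
\begin{itemize}
\item[(a)] Some process in $\mathcal M$ admits the exponential clock. All of them do if and only if $\oP(\infty)>0$ or $m<\infty$.
\item[(b)] Some process in $\mathcal M$ admits the deterministic clock if and only if $\oP\in\LL(\gamma)$ for some $\gamma$. All of them do if and only if $\oP(\infty)>0$.
\item[(c)] Condition (T) is necessary and sufficient for every process in $\mathcal M$ which admits the exponential clock to admit the deterministic clock. Under (T), the two limits coincide.
\end{itemize}
\end{theorem}

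The proof uses a case of Korenblum's ratio Tauberian theorem, for which see \cite[Section~2.10]{BGT}. We include the short argument.

\begin{lemma}\label{kor}
Let $f$ be non-increasing with $0\leq f\leq\oP$, and let $F(t)=\int_0^tf(u)\dd u$. If $q\int_0^\infty e^{-qt}f(t)\dd t/\Phi(q)\to c$ as $q\downarrow0$, then $F(t)/I(t)\to c$ as $t\to\infty$.
\end{lemma}

\begin{proof}
After integration by parts, the hypothesis says that the ratio of the Laplace transforms of $F$ and $I$ tends to $c$. Let $r_k\to\infty$. The functions $t\mapsto F(r_kt)/I(r_k)$ and $t\mapsto I(r_kt)/I(r_k)$ are concave, non-decreasing and bounded by $1\vee t$. Along a subsequence, they converge on $(0,\infty)$ to continuous functions $F_\infty$ and $I_\infty$. Taking $q=\lambda/r_k$ and using dominated convergence, we see that $F_\infty$ and $cI_\infty$ have the same Laplace transform. Hence $F_\infty(1)=cI_\infty(1)=c$.
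\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
We use two members of $\mathcal M$, both obtained by concatenating a Poisson point process of excursions (It\^o's construction; see \cite{S}).

The \emph{overshoot process}, defined when $\oP(\infty)=0$, has excursions $\epsilon_v=\zeta-v$. For it, $T_0=y$ under $\P_y$.

Given a splitting $\Pi=\Pi_++\Pi_-$, the \emph{signed age process} has excursions $\epsilon_v=\pm v$, with lifetimes governed by $\Pi_\pm$. When $\Pi$ is finite, we use $\pm(1+v)$ instead, so that the holding point $0$ is left by a jump. In either case we label the states by their sign and age. Then
\begin{equation}\label{age}
\P_{\pm y}(T_0>t)=\frac{\oP_\pm(y+t)}{\oP_\pm(y)},\qquad n_v=\oP_+(v)\delta_v+\oP_-(v)\delta_{-v}.
\end{equation}
When $\Pi_-=0$ we call it the age process.

\medskip
(a) If $\oP(\infty)>0$ or $m<\infty$, every process admits the exponential clock by Theorem~\ref{stop}. Otherwise $q/\Phi(q)\to0$. For the overshoot process, $h_q\to0$ pointwise, so (C) fails by Corollary~\ref{scalar}(b). For the age process, \eqref{age} gives $h_q(y)\to1/\oP(y)$. This limit has $\mu$-integral $1=M$, so (C) holds.

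\medskip
(b) The condition $\oP\in\LL(\gamma)$ is necessary by Theorem~\ref{main}. Under it, the age process has $h_t(y)\to e^{-\gamma y}/\oP(y)$. This limit has $\mu$-integral $1/(1+\gamma)=M$, so (C) holds. If $\oP(\infty)>0$, Theorem~\ref{stop} applies to every process. If $\oP(\infty)=0$, the overshoot process has $h_t\to0$ pointwise, so (C) fails.

\medskip
(c) \emph{Sufficiency.} Assume (T). The transient case is covered by Theorem~\ref{stop} and its proof, so let $\oP(\infty)=0$. Then (T) forces $I(\infty)=m=\infty$.

Take a process which admits the exponential clock. Fix a Borel set $B$ and let $c=\lim\mu(\1_Bh_q)$. The function $f(t)=\mu(\1_BK_t1)$ satisfies the hypotheses of Lemma~\ref{kor}, so its primitive satisfies $F(t)/I(t)\to c$. Given $\eta\in(0,1)$ and large $t$, define $t^-<t<t^+$ by $I(t^\pm)=(1\pm\eta)I(t)$. By monotonicity,
\[
\frac{f(t)}{\oP(t^+)}\geq\frac{F(t^+)-F(t)}{I(t^+)-I(t)}\to c,\qquad
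\frac{f(t)}{\oP(t^-)}\leq\frac{F(t)-F(t^-)}{I(t)-I(t^-)}\to c .
\]
Condition (T) gives $\lim_{\eta\downarrow0}\limsup_{t\to\infty}\oP(t^-)/\oP(t^+)=1$. Hence
\[
\mu(\1_Bh_t)=f(t)/\oP(t)\to c.
\]
For $B=E$ we have $c=1$. So (C) holds for the deterministic clock, with $\gamma=0$ and the same function $h$.

\medskip
\emph{Necessity.} Suppose that (T) fails, so that $\oP(\infty)=0$. If $m<\infty$, the overshoot process admits the exponential clock but not the deterministic one. If $m=\infty$ and $\oP\notin\LL(0)$, then $\oP$ lies in no class $\LL(\gamma)$, since $\gamma>0$ would force $m<\infty$. In that case the age process admits only the exponential clock.

There remains the case $m=\infty$ and $\oP\in\LL(0)$. Since (T) fails, there are $\delta>0$ and $b_k<d_k$ tending to infinity such that
\[
\oP(b_k)\geq(1+\delta)\oP(d_k),\qquad I(d_k)/I(b_k)\to1 .
\]
Passing to a subsequence, we may assume that $I(b_{k+1})\geq2I(d_k)$. Let $c_k$ be the first time at which $\oP\leq\frac12(\oP(b_k)+\oP(d_k))$. Then $\Pi(c_k,d_k]\leq\Pi(b_k,c_k]$. As $\oP\in\LL(0)$, we also have $\oP(c_k)\sim\frac12(\oP(b_k)+\oP(d_k))$, and so
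\begin{equation}\label{gap}
\liminf_{k\to\infty}\frac{\Pi(c_k,d_k]}{\oP(c_k)}\geq\frac{\delta}{2+\delta}.
\end{equation}

Define a signed measure $\Theta$ to be $\Pi$ on each $(c_k,d_k]$, to be $-\theta_k\Pi$ on each $(b_k,c_k]$, and to vanish elsewhere. Here $\theta_k\in[0,1]$ is chosen so that $\Theta(b_k,d_k]=0$. The tail $\overline\Theta(t)=\Theta(t,\infty)$ satisfies $0\leq\overline\Theta\leq\oP$ and vanishes outside the intervals $(b_k,d_k)$. Since $I(b_k)$ grows at least geometrically,
\[
\int_0^t\overline\Theta(u)\dd u\leq\sum_{k:\,b_k\leq t}\big(I(d_k)-I(b_k)\big)=o(I(t)).
\]

Consider the signed age process with $\Pi_\pm=\frac12(\Pi\pm\Theta)$. For each $y>0$, we have $\int_0^t\oP_\pm(y+u)\dd u\sim I(t)/2$. Taking Laplace transforms in \eqref{age} gives $h_q(\pm y)\to1/(2\oP_\pm(y))$. This limit has $\mu$-integral $1=M$, so the process admits the exponential clock.

On the other hand, $0\leq\oP_+(t)-\oP_+(t+v)\leq\oP(t)-\oP(t+v)$ and $\oP\in\LL(0)$. Therefore
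\[
\mu(\1_{(0,\infty)}h_t)=\int_0^\infty e^{-v}\,\frac{\oP_+(t+v)}{\oP(t)}\dd v=\frac12+\frac{\overline\Theta(t)}{2\,\oP(t)}+o(1).
\]
Along $t=d_k$ this tends to $1/2$. Along $t=c_k$ we have $\overline\Theta(c_k)=\Pi(c_k,d_k]$, so by \eqref{gap} it stays bounded away from $1/2$. Hence the process does not admit the deterministic clock.
\end{proof}

\begin{remark}
When $m=\infty$, the reverse implication needs no hypothesis. Indeed, $f(t)/\oP(t)\to c$ then implies $q\int_0^\infty e^{-qt}f(t)\dd t/\Phi(q)\to c$. So a null recurrent process which admits the deterministic clock also admits the exponential one, and under (T) the two conditionings are equivalent.
\end{remark}

\end{document}
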